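# Quantum Rényi entropy by thermodynamic integration over replica clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo calculations of the Rényi entropy $S$ pay for the size $n$ of the subsystem even when $S$ is far smaller. We construct a thermodynamic integration path whose statistical cost is set by $S$ itself. For ferromagnetic Ising models, ferromagnetically coupled anharmonic oscillators and hard-core bosons, the purity is the probability that no cluster of disagreement between two replicas winds an odd number of times through the replica cut. Gradually suppressing such clusters gives $S$ to accuracy $\varepsilon$ from $O(S/\varepsilon^2)$ independent samples, up to one logarithm. This holds in any dimension, at any temperature and for any number of beads. By contrast, we prove that every path that glues the replicas of the quantum Ising model site by site needs of order $n/\varepsilon^2$ samples. For the critical chain the count falls from $n$ to $\ln^2 n$, or to $n^{1/8}$ if only the ordinary ensemble is sampled. Autocorrelation times of the new intermediate ensembles are not bounded here.

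---

*Introduction.*—The Rényi entropies $S_A^\alpha=(1-\alpha)^{-1}\ln\mathrm{Tr}\,\rho_A^\alpha$ are the entanglement measures most accessible to quantum Monte Carlo. For integer $\alpha$ they are free energy differences between replica geometries [1]. A direct average of the swap operator [2] fails for large subsystems, so the difference is accumulated over intermediate ensembles. One can enlarge the subsystem in steps [2,3], interpolate the action linearly [4], join sites at random with a tunable probability [5,6], or anneal a physical coupling [7]. Learned transport maps have also been used [8]. Reference [9] is a recent review.

Srdinšek, Casula and Vuilleumier [10] posed the choice of path as an optimization problem. They scaled the springs of the split and joined geometries by $g$ and $h$, and found numerically that $(g,h)=((1-\lambda)^3,\lambda^3)$ removes the endpoint spikes of the linear path. They later applied this path to an anharmonic chain [11].

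The general theory of annealing offers rigorous guarantees [12–14]. If a path only switches on an integer energy between $0$ and $n$, a free energy difference $q\ge1$ can be estimated from $O(q\varepsilon^{-2}\log n)$ samples. Exchanging boundary conditions is not of this form. It takes this form if one passes through the ensemble in which the replicas agree throughout $A$ [15], but $q$ is then a participation entropy, which grows with the volume.

In this Letter we find a path of this form for which $q$ is the Rényi entropy itself, in a class that includes the Ising and oscillator chains of Refs. [10,11]. We also prove lower bounds for the earlier paths, which establish the separation. All results are analytical. Cost is measured in independent samples, and the proofs not given in the text are in the Supplemental Material (SM).

*Rényi entropy with path integrals.*—Set $\hbar=1$ and write $S=S_A^2$. With $P\ge2$ beads and time step $\zeta=\beta/P$, one replica has a nonnegative weight

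$$\prod_v u_v(x_v)\prod_f\psi_f(x_f).\tag{1}$$

Here $x_v$ is the value of coordinate or spin $i$ at bead $v=(i,k)$, and each factor $f$ involves two or more beads. We use a symmetric Trotter splitting, and $S\ge0$ denotes the entropy of the discretized state.

The subsystem has $n$ coordinates. The *cut* consists of the $n$ pair factors that link $(i,P)$ to $(i,1)$ for $i\in A$. These are springs, or Kronecker deltas in a checkerboard decomposition. The split ensemble $\emptyset$ has two independent replicas. In the joined ensemble $A$, each cut factor links opposite replicas. Then $e^{-S}=\mathcal Z_A/\mathcal Z_\emptyset$.

We call a system *attractive* if all its factors are pair factors with

$$\psi(a,c)\,\psi(a',c')\ge\psi(a,c')\,\psi(a',c)\qquad(a>a',\ c>c').\tag{2}$$

Kinetic springs satisfy Eq. (2), as does any pair potential with $\partial_a\partial_cV\le0$. On-site potentials are arbitrary. The transverse-field Ising model

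$$H=-J\sum_{\langle ij\rangle}\sigma_i^z\sigma_j^z-r\sum_i\sigma_i^x,\qquad J,r>0,\tag{3}$$

is attractive on any graph, also with longitudinal fields added. Bipartite antiferromagnetic couplings of these types become attractive after reversing one sublattice.

*Thermodynamic integration.*—Let the weights $W_\lambda$ interpolate between two ensembles. The standard estimator integrates $\langle\partial_\lambda\ln W_\lambda\rangle_\lambda$ over $\lambda$. If $K$ independent samples are spread over a converged grid, the Cauchy–Schwarz inequality shows that its variance is at least $\mathcal L^2/K$, where [16]

$$\mathcal L=\int\sqrt{\gamma(\lambda)}\,d\lambda,\qquad\gamma(\lambda)=\mathrm{var}_\lambda[\partial_\lambda\ln W_\lambda].\tag{4}$$

Accuracy $\varepsilon$ therefore costs at least $\mathcal L^2/\varepsilon^2$ samples.

The length $\mathcal L$ is twice the length of the curve $\sqrt{p_\lambda}$ on the unit sphere, where $p_\lambda$ is the normalized weight. Hence

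$$\mathcal L\ge2\arccos\int\sqrt{p_0p_1},\qquad\mathcal L^2\ge\sum_j\mathcal L_j^2.\tag{5}$$

The second bound is Minkowski's inequality, for a path that is a product of independent parts $j$.

Call a path *site-by-site* if it only replaces the two cut factors of each $i\in A$ by a weight $\omega_{i,\lambda}\ge0$. This weight may depend on the four spins at the ends of those factors and on a finite auxiliary variable of site $i$. We take $\sqrt{\omega_{i,\lambda}}$ absolutely continuous in $\lambda$. The class contains the paths of Refs. [4,5,10], with any schedule.

**Theorem 1.**

(a) For one harmonic oscillator at fixed $\beta$, the shortest path from $(1,0)$ to $(0,1)$ in the quadrant $g,h\ge0$ has $\mathcal L=(2/\sqrt3)\ln P+O(1)$.

(b) Consider Eq. (3) on a graph of maximum degree $z$, with $\beta r\ge5$ and $\zeta r\le1/8$. Every site-by-site path has $\mathcal L^2\ge cn$, where $c>0$ depends only on $z$ and $J/r$.

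(c) Under the same conditions, let $A$ be a cube of side $L\ge3$ in a $D$-dimensional hypercubic lattice of side at least $2L$. Raising the bonds across its boundary together from $0$ to $J$ has $\mathcal L^2\ge c\beta rL^{D-1}$ in the split ensemble.

Part (a) solves the minimum-variance problem for the spring paths of Ref. [10] to leading order, and shows that even the best of them deteriorates with $P$. Part (b) is a volume law. Part (c) is also one when $\beta$ grows like $L$, as required for a critical ground state. These paths spend their samples on fluctuations that have nothing to do with entanglement.

*Replica clusters.*—At each bead, fix the unordered pair $y_v=\{x_v^1,x_v^2\}$. Let $s_v=\pm1$ say which replica holds the larger value. If the values coincide, both signs are kept with weight $1/2$. The one-bead weights then depend only on $y$.

The product of the two replica weights of a factor is a function $\Phi_f(s)$ with $\Phi_f(-s)=\Phi_f(s)$. Joining the replicas replaces $\Phi_f(s_v,s_w)$ by $\Phi_f(s_v,-s_w)$ on the cut and changes nothing else.

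Put $b_f=\min_s\Phi_f(s)$ and expand each factor as $b_f+(\Phi_f-b_f)$. Call $f$ *closed* if the first term is chosen and *open* otherwise. In a simulation, one opens each factor independently with probability $1-b_f/\Phi_f$. For a spring of stiffness $\kappa$ in the split ensemble, this probability is

$$\max\left\{0,\;1-e^{-\kappa(x_v^1-x_v^2)(x_w^1-x_w^2)}\right\}.$$

Open factors connect beads into clusters. A cluster is *odd* if it contains a cycle that uses an odd number of cut factors. Let $E$ be the event that no cluster is odd, and set $q_X=-\ln\mathbb P_X(E)$ for $X=\emptyset,A$.

**Theorem 2.** One has $\mathcal Z_\emptyset\mathbb P_\emptyset(E)=\mathcal Z_A\mathbb P_A(E)$, so that $q_\emptyset=S+q_A$. Moreover:

(i) For attractive systems $q_A=0$, that is,

$$\mathrm{Tr}\,\rho_A^2=\mathbb P_\emptyset(E).\tag{6}$$

The same holds for hard-core bosons on any graph, with loops in place of clusters (SM Sec. III).

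(ii) If an arbitrary bounded many-body potential $V_1$ is added to an attractive system, then $q_A\le2\beta(\sup V_1-\inf V_1)$ for every $P$.

(iii) For any sign-free lattice model with $d$ states per site, $q_\emptyset\le n\ln d$.

*Proof.* Fix $y$ and a set of open factors with no odd cluster. Choose a root in each cluster. Let $\nu_v=\pm1$ be the parity of the number of cut factors on an open path from the root to $v$. This is well defined because there is no odd cycle.

The function $\nu$ is constant on every open factor outside the cut, and changes sign across every open cut factor. The substitution $s_v\to\nu_vs_v$ therefore turns the split weight into the joined weight. Closed factors do not depend on $s$. Summing over $s$, $y$ and all such sets of open factors proves the identity.

(i) By Eq. (2), an open factor of the joined ensemble forces $s_v=s_w$ outside the cut and $s_v=-s_w$ on it. No odd cycle can satisfy these constraints, so $\mathbb P_A(E)=1$.

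(ii) Treat $e^{-\zeta V_1}$ as one factor per time slice. Given any configuration, each of these $P$ factors is closed with probability at least $e^{-2\zeta(\sup V_1-\inf V_1)}$, independently. If all are closed, the argument for (i) gives $E$.

(iii) If the replicas agree at $(i,1)$ for all $i\in A$, every cut factor is independent of $s$ and hence closed. This event has probability $\sum_ap(a)^2\ge d^{-n}$, where $p$ is the distribution of these beads in one replica. ∎

The clusters are the two-replica clusters of Chayes, Machta and Redner [17] and of Sheffield [18]. At fixed $y$, Eq. (6) is the known Fortuin–Kasteleyn formula for a twisted Ising model [19,20], whose Gaussian analogue is due to Lupu [20]. Caraglio and Gliozzi [21] used single-replica clusters for entanglement, with an estimator that is exponential in a cluster count. What is new here is the use of the two-replica event as an entropy estimator and as the endpoint of an integration path.

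*Cluster path.*—Let $F\in\{0,\dots,n\}$ count the beads $(i,1)$, $i\in A$, that lie in odd clusters. Then $E=\{F=0\}$. Multiply the weight of either ensemble by $e^{-tF}$, and let $m(t)=\langle F\rangle_t$. This gives

$$q=\int_0^\infty m(t)\,dt,\qquad m(t)\ge0,\qquad m'(t)=-\mathrm{var}_t[F].\tag{7}$$

The integrand is nonnegative and decreasing, so the cancellations that affect the linear path are absent.

Choose a cutoff $t_*$ and a number of samples $K$. Define

$$\Lambda=\ln(1+nt_*),\qquad\eta=e^{\Lambda/K}-1,\qquad t_k=\frac{(1+\eta)^k-1}{n},$$

so that $t_0=0$ and $t_K=t_*$. For $k=0,\dots,K-1$, draw $t$ uniformly in $[t_k,t_{k+1}]$ and measure one value $F_k$ at that $t$. The estimator is

$$\hat q=\sum_k\delta_kF_k,\qquad\delta_k=t_{k+1}-t_k=\eta\,(t_k+1/n).\tag{8}$$

**Theorem 3.** For any observable $F\in\{0,\dots,n\}$ with $q=-\ln\mathbb P(F=0)<\infty$,

$$0\le q-\langle\hat q\rangle\le e^{q-t_*},\qquad\mathrm{var}[\hat q]\le2\eta q+\eta^2q^2.\tag{9}$$

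In particular, for attractive systems and hard-core bosons, let $\varepsilon\le1$ and $t_*\ge S+\ln(2/\varepsilon)$. Then $S$ is obtained with root-mean-square error at most $\varepsilon$ from

$$\boxed{K=\left\lceil\left(1+\frac{4S}{\varepsilon^2}\right)\ln(1+nt_*)\right\rceil}\tag{10}$$

independent samples.

*Proof.* The mean of $\hat q$ is $\int_0^{t_*}m\,dt=-\ln\langle e^{-t_*F}\rangle_0$. The bias bound follows from $e^{-q}\le\langle e^{-t_*F}\rangle_0\le e^{-q}+e^{-t_*}$.

Put $d_k=m(t_k)-m(t_{k+1})$. By Eq. (7), the average of $\mathrm{var}_t[F]$ over the $k$th interval is $d_k/\delta_k$. On that interval $m$ ranges over a length $d_k$, so its variance is at most $d_k^2/4$. The law of total variance gives

$$\mathrm{var}[\hat q]\le\sum_k\delta_kd_k+\frac14\sum_k(\delta_kd_k)^2.$$

Integrating by parts,

$$\sum_k\delta_kd_k\le\eta\int_0^{t_*}\left(t+\frac1n\right)(-m')\,dt\le\eta\left(\frac{m(0)}n+q\right)\le2\eta q,$$

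because $m(0)\le n(1-e^{-q})\le nq$. This proves Eq. (9).

For Eq. (10), Theorem 2 gives $q=S$, and $e^x-1\le x/(1-x)$ gives $\eta S\le\varepsilon^2/4$. The mean squared error is then at most $\varepsilon^2/2+\varepsilon^4/16+\varepsilon^2/4<\varepsilon^2$. ∎

Geometric schedules and bounds of the form $q\log n$ are known [12–14]. The gain comes from making $q$ equal to $S$. The cutoff needs only a crude upper bound on $S$, such as $n\ln2$ for spins, and enters logarithmically. For a general sign-free system, two runs give $S=q_\emptyset-q_A$ to accuracy $2\varepsilon$, with $q_\emptyset$ replacing $S$ in Eq. (10) and in the cutoff.

The linear dependence on $S$ cannot be improved by another path between the same endpoints that keeps independent subsystems independent. Take $M$ copies of an attractive system of entropy $s$. For one copy, $\mathbb P_\emptyset$ and $\mathbb P_\emptyset(\cdot|E)$ have overlap $e^{-s/2}$. Equation (5) then gives $\mathcal L^2\ge4M(1-e^{-s})$, which is proportional to $S=Ms$.

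For attractive systems the method extends to $\alpha=2^k$. The $2^j$-sheeted path integral is again attractive, and joining two copies of it along one cut gives $2^{j+1}$ sheets. Equation (6) therefore applies to

$$s_j=2\ln\mathrm{Tr}\,\rho_A^{2^j}-\ln\mathrm{Tr}\,\rho_A^{2^{j+1}}.$$

Convexity of $\ln\mathrm{Tr}\,\rho_A^\alpha$ in $\alpha$ gives $s_j\le S$. Telescoping gives $S_A^{2^k}=(2^k-1)^{-1}\sum_{j<k}2^{k-1-j}s_j$. This is a convex combination, so $k$ runs of the size in Eq. (10) suffice.

*Sampling the path.*—One graph search computes $F$. Any reversible update of beads and open factors can be used as a proposal and accepted with probability $\min(1,e^{-t\Delta F})$.

Attractive systems also admit a rejection-free scheme. Mark each bead $(i,1)$, $i\in A$, with probability $1-e^{-t}$, and forbid marks in odd clusters. Summing over marks reproduces $e^{-tF}$. Then alternate three steps:

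1. Redraw the marks outside the odd clusters.
2. Freeze the marked clusters and resample the rest with split boundary conditions.
3. Freeze the odd clusters and resample the rest with joined boundary conditions.

Closed factors at the edge of the frozen region act as replica-symmetric one-bead weights. Steps 1 and 2 draw from conditional distributions of the marked ensemble. So does step 3, because by the proof of Theorem 2 the joined law of $y$ and the open factors is the split law conditioned on $E$. Each step therefore preserves the ensemble.

We do not prove that this chain mixes rapidly. This matters, since a short path can be hard to sample. We therefore give two further results below that use only ordinary ensembles.

*Ising model in a transverse field.*—A block of $n$ spins in the ground state of the critical chain has $S=\frac18\ln n+O(1)$ [1]. At fixed accuracy, Eq. (10) requires $O(\ln^2n)$ samples, while every site-by-site path requires at least a constant times $n$. In $D$ dimensions, whenever $S$ obeys an area law, the counts are $O(L^{D-1}\ln L)$ and order $L^D$. Equation (10) assumes neither a gap nor decay of correlations.

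Equation (6) can also be used with no path at all. The frequency of $E$ in $K$ pairs of ordinary configurations estimates the purity with relative variance $(e^S-1)/K$. For the critical chain, **$O(n^{1/8}/\varepsilon^2)$ ordinary samples suffice**.

In higher dimensions, clusters allow one to act only on a thin collar along the boundary.

**Theorem 4.** Consider Eq. (3) on a $D$-dimensional hypercubic lattice with $\zeta J\le1$, and let $A$ be a cube of side $L\ge2$. Suppose the correlations of one replica satisfy

$$\langle\sigma_i(\tau)\sigma_j(\tau')\rangle\le C_0\,e^{-(|i-j|+J|\tau-\tau'|)/\xi},$$

with time distances measured on the circle. There is a constant $C_1(C_0,\xi,D)$ such that, for $\beta J\ge C_1\ln L$, the entropy $S$ is obtained within $\varepsilon\le1$, with probability at least $3/4$, from

$$O\!\left(\varepsilon^{-2}L^{D-1}\ln L\,\ln(L/\varepsilon)\right)$$

samples of ordinary zero-field Ising ferromagnets.

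Such ferromagnets can be sampled in polynomial time, to any inverse-polynomial total variation error, on any graph [22]. Neither of these two results therefore needs a mixing assumption.

*Continuous systems.*—For one oscillator, $F$ is $0$ or $1$. The cluster path then has $\mathcal L=2\arccos e^{-S/2}<\pi$ for every $P$. It attains the first bound in Eq. (5), whereas the best spring path grows as $\ln P$.

Equation (10) covers the anharmonic chain of Ref. [11] at all couplings, including its critical point. It also covers a two-proton energy surface whose mixed derivative has one sign. We have not checked that condition for the formic acid dimer of Ref. [10]. For a general bounded first-principles surface, Theorem 2(ii) still gives a sample count that stays bounded as $P\to\infty$, though it need not be proportional to $S$.

*Conclusions.*—Suppressing odd replica clusters gives an integration path with a nonnegative integrand. For attractive systems and hard-core bosons its sample cost is proportional to the entropy, up to a logarithm. Site-by-site paths provably cannot achieve this in the Ising model.

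Our lower bounds concern the standard estimator. They do not cover transport maps or other variance reductions, and their constants are not optimized. It remains open whether the cluster ensembles mix rapidly at critical points in $D\ge2$, and whether $q_\emptyset$ obeys an area law in Heisenberg and frustrated magnets.

---

## Supplemental Material

Section I proves Theorem 1(a). Section II proves Theorems 1(b), 1(c) and 4. Section III treats hard-core bosons.

### I. Harmonic oscillator

Take unit mass and frequency. In each replica, integrate out all beads except $x_1$ and $x_P$, leaving the cut springs aside. The modes $(x_1\pm x_P)/\sqrt2$ are Gaussian with precisions $a_\pm$. As $P\to\infty$, Mehler's formula gives $a_+\to\tanh(\beta/2)$ and $a_-\to\coth(\beta/2)$. In particular, $a_+\le a_-$ for large $P$.

Add the split springs with stiffness $g/\zeta$ and the joined springs with stiffness $h/\zeta$. The four modes of definite parity under exchange of replicas and of ends have precisions

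$$a_+,\qquad e^u=a_-+\frac{2g}\zeta,\qquad e^v=a_++\frac{2h}\zeta,\qquad e^w=a_-+\frac{2(g+h)}\zeta.$$

A Gaussian mode of precision $\kappa$ contributes $\frac12(\partial_\lambda\ln\kappa)^2$ to $\gamma$. Thus $\sqrt2\,\mathcal L$ is the Euclidean length of the curve $(u,v,w)$. Since $e^w=e^u+e^v-a_+$, we have $0\le w-\max(u,v)\le\ln2$.

Put $\ell=\ln P$. Up to bounded terms, the curve runs from $(\ell,0,\ell)$ to $(0,\ell,\ell)$. It must cross $u=v$, at a point $(x,x,x)$ up to bounded terms. Therefore

$$\sqrt2\,\mathcal L\ge2\sqrt{2(\ell-x)^2+x^2}-O(1)\ge2\sqrt{2/3}\;\ell-O(1),$$

with the minimum at $x=2\ell/3$.

Conversely, take two straight segments in the $(u,v)$ plane that meet at $u=v=2\ell/3$. On each, $w-\max(u,v)$ is monotone and bounded, so it changes the length by $O(1)$. This path attains the bound. Its midpoint has $g$ and $h$ of order $P^{-1/3}$. ∎

### II. Ising model

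Choose a multiple $k$ of $8$ such that $\tau=k\zeta$ lies in $[1/r,2/r]$. The hypotheses of Theorem 1 allow this and imply $2k<P$. We use the following fact: if probability distributions obey $p\ge c\,p^0$, then $\mathrm{var}_p[f]\ge c\,\mathrm{var}_{p^0}[f]$. It follows from $\mathrm{var}_p[f]=\min_a\langle(f-a)^2\rangle_p$.

#### A. Site-by-site paths

Choose a set $I\subset A$ of mutually nonadjacent sites with $|I|\ge n/(z+1)$. For $i\in I$, leave free the auxiliary variable and the $k$ beads on each side of the cut, in both replicas. Condition on everything else. The sites of $I$ are then independent.

Each site has four arms, running from the cut to a fixed bead with spin $\sigma_0$. Sum over the inner beads of an arm. Its weight, as a function of the end spin $\sigma$, is within a factor $e^{\pm\tau zJ}$ of $\langle\sigma|e^{\tau r\sigma^x}|\sigma_0\rangle$. Its two values therefore differ by at most a factor

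$$C=e^{4zJ/r}\coth1.$$

The conditional law of the four end spins and the auxiliary variable is thus at least $C^{-4}p^0_{i,\lambda}$, where $p^0_{i,\lambda}$ is the normalized $\omega_{i,\lambda}$. The law of total variance gives

$$\gamma(\lambda)\ge C^{-4}\sum_{i\in I}\gamma_i^0(\lambda),$$

where $\gamma_i^0$ belongs to the single-site path $p^0_{i,\lambda}$.

Let $\theta=(1-e^{-2\zeta r})/2$ be the flip probability of one temporal bond. Let $R$ be the $2\times2$ matrix with diagonal entries $\sqrt{1-\theta}$ and off-diagonal entries $\sqrt\theta$. The split and joined laws of the four spins have overlap

$$\tfrac14\mathrm{Tr}\,R^4=\tfrac12+2\theta(1-\theta)=1-\tfrac12e^{-4\zeta r}.$$

Auxiliary variables can only lower this overlap. By Eq. (5) and $\arccos(1-x)\ge\sqrt{2x}$, each single-site path has length at least $2e^{-2\zeta r}>1$. Minkowski's inequality now gives $\mathcal L^2\ge C^{-4}n/(z+1)$. ∎

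#### B. Annealing the boundary bonds

Give the boundary bonds strength $\lambda J$. On one face of the cube, away from its edges, choose at least $(L-2)^{D-1}/2$ mutually nonadjacent boundary bonds. Their endpoints belong to no other boundary bond.

In one replica, divide imaginary time into at least $\beta r/6$ windows of $k$ beads, separated by fixed beads. Leave free the two spins of each chosen bond in each window, and condition on everything else. These blocks are independent. Each contributes $X=\zeta J\sum\sigma_j\sigma_{j'}$ to the estimator, with the sum over its window.

The conditional law of a block is at least $e^{-8zJ/r}$ times that of two free spins in the transverse field, with the same fixed ends. A free spin takes a prescribed constant value on the middle $3k/4$ beads with probability at least $\sinh^2(1/8)/\cosh3$.

If the two prescribed values agree, then $X\ge J\tau/2$. If they differ, then $X\le-J\tau/2$. Each block thus has variance bounded below by a positive constant depending only on $z$ and $J/r$, uniformly in $\lambda$. Summing over blocks gives $\gamma(\lambda)\ge c\beta rL^{D-1}$ on $[0,1]$. ∎

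#### C. Pinning a collar

Let $B$ contain the sites of $A$ within distance $\ell=\lceil C_1\ln L\rceil$ of its boundary layer. Then $|B|=O(L^{D-1}\ln L)$. Let $N$ count the beads $(i,1)$, $i\in B$, at which the replicas disagree.

The substitution in the proof of Theorem 2 preserves $y$, and hence $N$. Therefore $\mathcal Z_A\mathbb P_A(N=0)=\mathcal Z_\emptyset\mathbb P_\emptyset(N=0,E)$. This reads $S=q_1-q_2+q_3$, with

$$q_1=-\ln\mathbb P_\emptyset(N=0),\qquad q_2=-\ln\mathbb P_A(N=0),\qquad q_3=-\ln\mathbb P_\emptyset(E|N=0).$$

We show below that $q_3\le\ln2$. It can then be measured directly from $O(\varepsilon^{-2})$ samples with the collar beads of the two replicas merged.

As in Theorem 2(iii), $q_1\le|B|\ln2$. Since $S\ge0$, also $q_2\le q_1+q_3$. Theorem 3 with the observable $N$ gives $q_1$ and $q_2$ from $O(\varepsilon^{-2}|B|\ln(L/\varepsilon))$ samples. The weight $e^{-tN}$ is a ferromagnetic coupling between the replicas, so all ensembles are zero-field ferromagnets. Chebyshev's inequality then gives Theorem 4.

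**Connectivity is bounded by the correlation function.** Let $U$ be the set of beads at which the replicas disagree. In the split ensemble it has weight $Y(U)Y(U^c)$. Here $Y(U)$ is the Ising partition function on $U$ with doubled couplings $2\kappa_{vw}$, where $\kappa_{vw}\ge0$ are the couplings of one replica. For $v\notin U$,

$$\frac{Y(U\cup\{v\})}{Y(U)}=2\left\langle\cosh\sum_{w\in U}2\kappa_{vw}\sigma_w\right\rangle_U.$$

By Griffiths' inequalities [23], expectations of spin products are nonnegative and increase with the couplings. This ratio therefore increases with $U$. Thus $\ln Y(U)$ and $\ln Y(U^c)$ are supermodular. By the FKG inequality [24], increasing functions of $U$ are positively correlated.

Put $\chi_v=(\sigma_v^1-\sigma_v^2)/2$. The conditional mean of $\chi_v\chi_w$ increases with $U$, again by Griffiths' inequalities, while $\{N=0\}$ is a decreasing event. Given $y$ and the open factors, different clusters have independent uniform signs. Writing $G(v,w)=\langle\sigma_v\sigma_w\rangle$, we obtain for $v\ne w$

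$$\mathbb P_\emptyset(v\leftrightarrow w|N=0)=\langle\chi_v\chi_w|N=0\rangle\le\langle\chi_v\chi_w\rangle=\tfrac12G(v,w).$$

**Odd cycles are unlikely.** If $N=0$, the cut factors in $B$ are closed. An odd cycle must then contain a bead $(i,1)$ with $i\in A\setminus B$.

If the cycle stays within $A$, it winds around imaginary time. It then visits the slice $k_*=\lfloor P/2\rfloor+1$, at time distance at least $\beta/3$.

Otherwise, it first leaves $A$ through an open spatial bond $e$ at some bead $(j_e,k)$, with $|i-j_e|\ge\ell$. Given $y$ and the states of all other factors, that bond is open with probability at most $1-e^{-4\zeta J}\le4\zeta J$.

A union bound gives

$$\mathbb P_\emptyset(E^c|N=0)\le\frac12\sum_{i\in A\setminus B}\left[\sum_{j\in A}G\big((i,1),(j,k_*)\big)+4\zeta J\sum_{e,k}G\big((i,1),(j_e,k)\big)\right].$$

The time sum of $\zeta Je^{-J|\tau|/\xi}$ is at most $1+2\xi$. The right side is therefore at most

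$$C_2L^{2D}\left(e^{-\beta J/(3\xi)}+e^{-\ell/\xi}\right),$$

where $C_2$ depends only on $C_0$, $\xi$ and $D$. For $C_1$ large enough this is at most $1/2$. ∎

### III. Hard-core bosons

Consider $H=-\sum J_{ij}(b_i^\dagger b_j+b_j^\dagger b_i)+\sum\mu_ib_i^\dagger b_i$ with $J_{ij}\ge0$, on any graph. This is the spin-1/2 XY model in arbitrary longitudinal fields.

Decompose the path integral into one-site weights and two-site hopping gates. Call a world-line segment *active* if exactly one replica occupies it, and let $s=\pm1$ say which. The one-site weights depend only on the total occupations $y$.

Particle conservation leaves each gate with zero, two or four active legs. With two, it forces equal signs if one leg is incoming and the other outgoing, and opposite signs otherwise. The two solutions have equal weight by replica symmetry.

With four active legs, let $s_i,s_j$ be the incoming signs and $s_i',s_j'$ the outgoing signs. The two-replica weight is

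$$\mathbf 1[s_i=s_i',\ s_j=s_j']+\sinh^2(\zeta J_{ij})\,\mathbf 1[s_i=-s_j,\ s_i'=-s_j'].$$

Indeed, the weight is $1$ when one replica holds both particles. It is $\cosh^2(\zeta J_{ij})$ when each replica holds one and neither hops, and $\sinh^2(\zeta J_{ij})$ when both hop. This pairing is an instance of the windable decompositions of Ref. [25].

Choosing one term at every gate links the active segments into loops. In the split ensemble, the sign changes exactly where a loop reverses its time direction. A closed loop does so an even number of times, so it always has two sign assignments.

In the joined ensemble, the sign also changes at each passage through the cut. A loop then has two assignments if it passes an even number of times, and none otherwise. All other weights are the same in the two ensembles. Hence $\mathcal Z_A/\mathcal Z_\emptyset$ is the probability, in the split ensemble, that no loop is odd. Theorem 3 applies with $F$ counting the cut positions that lie on odd loops. ∎
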